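# A short proof of the Kosygina–Zerner theorems on excited random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an excited random walk on $\mathbb Z$ with i.i.d. bounded stacks of positive and negative cookies and mean total drift $\delta$ per site. Kosygina and Zerner proved that it is transient iff $|\delta|>1$, has nonzero speed iff $|\delta|>2$, and satisfies a functional central limit theorem if $|\delta|>4$. We prove all three statements under the original hypotheses by applying the generator of one Markov chain to $x$, $x^2$ and $x^4$. The critical cases need no separate argument, and only textbook results are quoted.

## 1. Introduction

Fix an integer $M\ge1$. A cookie environment is an array $\omega(z,i)\in[0,1]$, $z\in\mathbb Z$, $i\ge1$, with $\omega(z,i)=1/2$ for $i>M$. The walk $(X_t)_{t\ge0}$ starts at $0$. On its $i$-th visit to $z$ it steps right with probability $\omega(z,i)$, and left otherwise. We assume that the stacks $\omega(z,\cdot)$ are i.i.d. and that

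$$
\mathbb E\prod_{i=1}^M\omega(0,i)>0,\qquad \mathbb E\prod_{i=1}^M\bigl(1-\omega(0,i)\bigr)>0. \tag{1}
$$

Let $P$ be the annealed law, that is, the law averaged over $\omega$. Put

$$
\delta=\mathbb E\sum_{i=1}^M\bigl(2\omega(0,i)-1\bigr).
$$

**Theorem** (Kosygina and Zerner [KZ, Theorems 1–3]).

**(A)** *If $|\delta|\le1$, the walk a.s. visits every site infinitely often. If $\delta>1$, then $X_t\to+\infty$ a.s. If $\delta<-1$, then $X_t\to-\infty$ a.s.*

**(B)** *There is a constant $v\in[-1,1]$ such that $X_t/t\to v$ a.s. Moreover, $v=0$ if $|\delta|\le2$, $v>0$ if $\delta>2$, and $v<0$ if $\delta<-2$.*

**(C)** *If $|\delta|>4$, then under $P$ the processes $\bigl((X_{\lfloor nu\rfloor}-v\lfloor nu\rfloor)/\sqrt n\bigr)_{u\ge0}$ converge in law, in the Skorokhod topology, to a nondegenerate Brownian motion.*

By Fubini's theorem, (A) and (B) hold under $P$ iff they hold in almost every fixed environment. We therefore work under $P$.

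### Previous proofs

For nonnegative cookies, Zerner [Z] proved (A) and the existence of $v$. For deterministic nonnegative cookies, Basdevant and Singh [BS] proved the criterion in (B), after work of Mountford, Pimentel and Valle [MPV]. For cookies of both signs we know of three approaches.

- Kosygina and Zerner [KZ] use a forward branching process for (A) and a backward one for (B) and (C). Through auxiliary chains they compare each with a branching process with migration. They then quote asymptotic theorems of Formanov, Yasin and Kaverin (Theorem A in [KZ]), which contain the thresholds.
- Kozma, Orenshtein and Shinkar [KOS] gave the simplest earlier proof of (A) known to us, written for deterministic elliptic stacks. They apply a Lamperti-type criterion to the forward process. This uses concentration bounds, Lyapunov functions such as $\log\log x$ to reach the critical case, and the zero–one law of [ABO]. It does not address (B) or (C).
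- Kosygina and Mountford [KM] obtain exact tail asymptotics for the excursions of the backward process, by a diffusion approximation with overshoot and multiscale exit estimates. These imply the moment criteria behind (B) and (C). They also give stable limit laws, which we do not recover.

Travers [T] combines the last two approaches to treat Markovian environments.

### What is new

The theorem is known, and our contribution is a simpler proof. There are three simplifications.

1. All thresholds come from Proposition 1, which needs only four moments of one step of the backward chain, and only two for (A) and (B). We do not estimate the chain at criticality. We assume that the relevant expectation is finite and derive an exact identity, (7) or (8), which forces the *strict* inequality $\delta>1$ or $\delta>2$.
2. Part (A) follows from the same chain and reflection. No forward process or zero–one law is needed.
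3. One product formula, (11), gives the existence, independence and law of the regeneration blocks.

The underlying tools are classical. The backward chain comes from Kesten, Kozlov and Spitzer [KKS]. It was adapted to this model in [BS], where its positive recurrence is deduced from transience of the walk. We argue in the opposite direction. Proposition 1(a) is a drift argument in the style of Foster [F] and Lamperti [La]. The use of bounded approximations in Proposition 1(b) is related to the non-ergodicity criteria of Kaplan [K] and of Sennott, Humblet and Tweedie [SHT]. The monotone limit in Section 4 is Loynes' construction [Lo]. The law of a regeneration block was identified in [KZ, Section 6], and the passage from blocks to limit theorems is standard (see [S]).

We use without proof optional stopping, the strong law of large numbers, the convergence theorem for Markov chains, and Donsker's theorem with a random time change. A reader interested only in (A) can take $p=1$ throughout and stop after Section 4.

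## 2. The chain

Toss all coins in advance. Given $\omega$, place at each site $z$ a sequence of independent arrows, the $i$-th pointing right with probability $\omega(z,i)$. On its $i$-th visit to $z$ the walk follows the $i$-th arrow there. Under $P$ the sequences at different sites are i.i.d. Within a sequence, the arrows after the $M$-th are i.i.d., fair, and independent of the first $M$. We discard the null event that some sequence has only finitely many arrows of one kind.

For $x\in\mathbb N_0=\{0,1,\dots\}$ let

$$
\Phi_z(x)=\text{the number of left arrows at $z$ before the $(x+1)$-th right arrow.}
$$

The $\Phi_z$ are i.i.d. nondecreasing random maps. Let $(V_k)$ be the Markov chain on $\mathbb N_0$ with transition probabilities $q(x,y)=P(\Phi_0(x)=y)$. Write $\mathbf P_x$ and $\mathbf E_x$ for its law and expectation when $V_0=x$, and set

$$
Lf(x)=Ef(\Phi_0(x))-f(x).
$$

By (1), the first $M$ arrows can all point right, and they can all point left. Hence

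$$
q(x,0)>0\ \text{ for all }x,\qquad q(0,y)>0\ \text{ for }y\ge M,\qquad q(M,y)>0\ \text{ for all }y. \tag{2}
$$

In particular the chain is irreducible and aperiodic.

Let $R$ be the number of right arrows among the first $M$ at site $0$, so that $E(2R-M)=\delta$. For $x\ge M$,

$$
\Phi_0(x)=M-R+\gamma_1+\dots+\gamma_{x+1-R}.
$$

Here the $\gamma_i$ are independent of each other and of $R$, and are geometric on $\mathbb N_0$ with mean $1$ and variance $2$. Thus

$$
\Delta_x:=\Phi_0(x)-x=1-(2R-M)+\sum_{i=1}^{x+1-R}(\gamma_i-1).
$$

A sum of $m$ of the centred variables $\gamma_i-1$ has second moment $2m$, third moment $O(m)$ and fourth moment $O(m^2)$. Conditioning on the bounded variable $R$ gives, for $x\ge M$,

$$
E\Delta_x=1-\delta,\qquad E\Delta_x^2=2x+c,\qquad E\Delta_x^3=O(x),\qquad E\Delta_x^4=O(x^2), \tag{3}
$$

where $c\in\mathbb R$ does not depend on $x$. Write $h_p(x)=x^p$. Expanding $(x+\Delta_x)^p$ yields, for $x\ge M$,

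$$
Lh_1(x)=1-\delta,\qquad Lh_2(x)=2(2-\delta)x+c,\qquad Lh_4(x)=4(4-\delta)x^3+O(x^2). \tag{4}
$$

These three quantities are also finite for $x<M$, since then $\Phi_0(x)\le\Phi_0(M)$.

## 3. The thresholds

Define

$$
\tau=\inf\{k\ge1:V_k=0\},\qquad S=\sum_{k=0}^{\tau-1}(1+2V_k),\qquad G_p(x)=\mathbf E_x\sum_{k=0}^{\tau-1}(1+2V_k)^{p-1}.
$$

Thus $G_1(x)=\mathbf E_x\tau$ and $G_2(x)=\mathbf E_xS$. The letter $C$ denotes finite constants depending only on the law of $\omega$.

**Proposition 1.**

(a) *If $p\in\{1,2,4\}$ and $\delta>p$, then $G_p(x)\le C(1+x)^p$ for all $x\ge0$.*

(b) *If $p\in\{1,2\}$ and $G_p(0)<\infty$, then $\delta>p$.*

*Proof of (a).* By (4) there is $\varepsilon>0$ such that $Lh_p(x)\le-\varepsilon(1+2x)^{p-1}$ for all but finitely many $x$. Put $f(x)=x^p+A\mathbf 1_{\{x>0\}}$. Since $q(x,0)>0$, a large enough $A>0$ gives

$$
Lf(x)=Lh_p(x)-Aq(x,0)\le-\varepsilon(1+2x)^{p-1}\qquad\text{for all }x\ge1.
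$$

So for $x\ge1$ the process

$$
f(V_{n\wedge\tau})+\varepsilon\sum_{k<n\wedge\tau}(1+2V_k)^{p-1}
$$

is a $\mathbf P_x$-supermartingale. As $f\ge0$, taking expectations and letting $n\to\infty$ gives $\varepsilon G_p(x)\le f(x)$. Finally, conditioning on the first step gives $G_p(0)\le1+\varepsilon^{-1}Ef(\Phi_0(0))<\infty$.

*Proof of (b).* Let $x\ge M$. Since $G_p(0)\ge q(0,x)G_p(x)$, (2) shows that $G_p(x)<\infty$. Let $\eta=\inf\{k:V_k<M\}$, so that $\eta\le\tau$. We claim that

$$
\mathbf E_xV_\eta^p-x^p=\mathbf E_x\sum_{k<\eta}Lh_p(V_k). \tag{5}
$$

To prove this, let $g_N(y)=Ny/(N+y)$ and $f_N=g_N^p$. The function $f_N$ is bounded on $[0,\infty)$ and $\mathbf E_x\eta<\infty$, so optional stopping gives

$$
\mathbf E_xf_N(V_\eta)-f_N(x)=\mathbf E_x\sum_{k<\eta}Lf_N(V_k). \tag{6}
$$

As $N\to\infty$ we have $f_N\uparrow h_p$, and hence $Lf_N\to Lh_p$ pointwise. Since $G_p(x)<\infty$, (5) follows from (6) by dominated convergence once we show that $|Lf_N(y)|\le Cy^{p-1}$ for all $y\ge M$ and all $N$.

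For real $y>0$ we have $0\le g_N(y)\le y$, $0\le g_N'(y)\le1$ and $-2/y\le g_N''(y)\le0$. So for both values of $p$,

$$
|f_N'(y)|\le2y^{p-1},\qquad |f_N''(y)|\le4y^{p-2}.
$$

For $d\ge-y$, Taylor's formula reads

$$
f_N(y+d)-f_N(y)=f_N'(y)\,d+d^2\int_0^1(1-u)f_N''(y+ud)\,du.
$$

Since $y+ud\ge(1-u)y$ and $p\in\{1,2\}$, the integrand is at most $4y^{p-2}$ in absolute value. Take $d=\Delta_y$ and use (3). For integers $y\ge M$ this gives

$$
|Lf_N(y)|\le2|1-\delta|\,y^{p-1}+4y^{p-2}(2y+c)\le Cy^{p-1},
$$

which proves (5).

If $p=1$, then by (4) the identity (5) says

$$
(\delta-1)\,\mathbf E_x\eta=x-\mathbf E_xV_\eta. \tag{7}
$$

The right side is positive because $V_\eta<M\le x$. Hence $\delta>1$.

If $p=2$, then also $G_1(0)\le G_2(0)<\infty$. So (7) holds, $\delta>1$, and $\mathbf E_x\eta\le x/(\delta-1)$. Now (5) says

$$
2(\delta-2)\,\mathbf E_x\sum_{k<\eta}V_k=x^2-\mathbf E_xV_\eta^2+c\,\mathbf E_x\eta. \tag{8}
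$$

The right side is $x^2+O(x)$, which is positive for large $x$. Hence $\delta>2$. ∎

**Corollary 2.** *We have $\mathbf E_0\tau<\infty$ iff $\delta>1$, and $\mathbf E_0S<\infty$ iff $\delta>2$. If $\delta>4$, then $\mathbf E_0S^2<\infty$.*

*Proof.* The two equivalences are the cases $p=1,2$ of Proposition 1. For the last claim, note that

$$
S^2\le2\sum_{k<\tau}(1+2V_k)\sum_{k\le j<\tau}(1+2V_j).
$$

The Markov property at time $k$ and Proposition 1(a), first with $p=2$ and then with $p=4$, give

$$
\mathbf E_0S^2\le2\,\mathbf E_0\sum_{k<\tau}(1+2V_k)\,G_2(V_k)\le C\,G_4(0)<\infty.\qquad∎
$$

## 4. Recurrence and transience

For $0\le z\le n$ define

$$
D_n^n=0,\qquad D_z^n=\Phi_z\circ\Phi_{z+1}\circ\dots\circ\Phi_{n-1}(0)\quad(z<n).
$$

The maps are nondecreasing and $\Phi_n(0)\ge0$. So $D_z^n$ increases with $n$ to a limit $D_z\in\mathbb N_0\cup\{\infty\}$. The law of $D_z$ does not depend on $z$. Since $D_0^n$ has the law of $V_n$ under $\mathbf P_0$,

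$$
P(D_0=y)=\lim_{n\to\infty}\mathbf P_0(V_n=y),\qquad y\in\mathbb N_0.
$$

The convergence theorem for irreducible aperiodic chains [N, Sections 1.7–1.8] identifies this limit. It is $0$ if $\mathbf E_0\tau=\infty$, and otherwise it equals $\mathbf E_0\#\{0\le k<\tau:V_k=y\}/\mathbf E_0\tau$. By Corollary 2,

$$
\delta\le1\quad\Longrightarrow\quad D_0=\infty\ \text{ a.s.}, \tag{9}
$$

$$
\delta>1\quad\Longrightarrow\quad D_0<\infty\ \text{ a.s.},\quad P(D_0=0)=\frac1{\mathbf E_0\tau},\quad E(1+2D_0)=\frac{\mathbf E_0S}{\mathbf E_0\tau}. \tag{10}
$$

Let $T_n=\inf\{t\ge0:X_t=n\}$.

**Lemma 3.** *If $0\le z\le n$ and $T_n<\infty$, the walk makes exactly $D_z^n$ left steps from $z$ before time $T_n$. Hence, if $\sup_tX_t=\infty$, then $D_z$ is the total number of left steps from $z$, for every $z\ge0$.*

*Proof.* We use downward induction on $z$. The case $z=n$ is clear. Let $z<n$ and suppose that there are $x$ left steps from $z+1$ before $T_n$. Then there are $x+1$ right steps from $z$ before $T_n$, and the last step from $z$ is one of them. So the arrows used at $z$ are exactly those up to the $(x+1)$-th right arrow, and $\Phi_z(x)$ of them point left. ∎

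We also use *reflection*: $-X$ is the excited walk in the environment $1-\omega(-z,i)$, which satisfies our hypotheses with $-\delta$ in place of $\delta$.

**Proof of (A).** If a site is visited infinitely often, all its arrows are used, so both its neighbours are visited infinitely often. Thus exactly one of the following happens: $X_t\to+\infty$, $X_t\to-\infty$, or every site is visited infinitely often. By Lemma 3, $D_0<\infty$ in the first case and $D_0=\infty$ in the third.

If $\delta\le1$, the first case has probability zero by (9). By reflection, if $\delta\ge-1$, the second case has probability zero. So for $|\delta|\le1$ only the third case remains.

If $\delta>1$, the second case has probability zero as just shown, and so does the third, by (10). Hence $X_t\to+\infty$ a.s. Reflection gives the case $\delta<-1$. ∎

## 5. Speed and fluctuations

**Proof of (B) for $|\delta|\le2$.** By (A), all $T_n$ with $n\ge0$ are a.s. finite. By (9), (10) and Corollary 2, $ED_0=\infty$. Fix $m\ge1$. For $n\ge m$, Lemma 3 and monotonicity give

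$$
T_n\ge\sum_{z=0}^{n-m}D_z^{z+m}.
$$

The summands have the law of $D_0^m$ and are independent along each residue class modulo $m$. By the strong law, $\liminf_nT_n/n\ge ED_0^m$ a.s. Since $ED_0^m\uparrow ED_0=\infty$, we get $T_n/n\to\infty$ a.s.

As $t\ge T_{X_t}$ whenever $X_t\ge0$, it follows that $\limsup_tX_t/t\le0$. By reflection, $\liminf_tX_t/t\ge0$. ∎

By reflection we may assume from now on that $\delta>2$. Let $\rho_0<\rho_1<\cdots$ list the sites $z\ge0$ with $D_z=0$. For $i\ge1$ put

$$
\tau_i=\rho_i-\rho_{i-1},\qquad S_i=\sum_{\rho_{i-1}<z\le\rho_i}(1+2D_z).
$$

**Lemma 4.** *The list $(\rho_i)$ is a.s. infinite. The pairs $(\tau_i,S_i)$, $i\ge1$, are i.i.d. with the law of $(\tau,S)$ under $\mathbf P_0$.*

*Proof.* Almost surely each $D_z$ is finite, so $D_z^n=D_z$ for large $n$. Hence $D_z=\Phi_z(D_{z+1})$. Also, $\Phi_z$ is independent of $(D_y)_{y>z}$. So for every $n$ the sequence $(D_n,D_{n-1},\dots,D_0)$ is a Markov chain with transition probabilities $q$. By (10), it starts at $0$ with probability $1/\mathbf E_0\tau$.

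Fix integers $j\ge1$, $r\ge0$ and $\ell_i,s_i\ge1$ for $1\le i\le j$, and take $n=r+\ell_1+\dots+\ell_j$. Then

$$
P\bigl(\rho_0=r,\ (\tau_i,S_i)=(\ell_i,s_i)\text{ for }1\le i\le j\bigr)=\frac{\mathbf P_0(\tau>r)}{\mathbf E_0\tau}\prod_{i=1}^j\mathbf P_0(\tau=\ell_i,\,S=s_i). \tag{11}
$$

Indeed, the event on the left says that the chain $(D_n,\dots,D_0)$ starts at $0$, makes $j$ excursions whose values of $(\tau,S)$ are $(\ell_j,s_j),\dots,(\ell_1,s_1)$ in that order, and then avoids $0$ for $r$ steps.

The right side of (11) sums to $1$ over $r$ and the $\ell_i,s_i$. So $\rho_j$ exists a.s., and (11) is the claimed product law. ∎

Put $t_i=T_{\rho_i}$. By Lemma 3 the walk never steps left from $\rho_i$. Therefore

$$
\rho_i\le X_t<\rho_{i+1}\qquad\text{for }t_i\le t<t_{i+1}. \tag{12}
$$

So the steps between times $t_{i-1}$ and $t_i$ are exactly all the crossings of the edges $\{z-1,z\}$ with $\rho_{i-1}<z\le\rho_i$. Such an edge is crossed $1+2D_z$ times in total. Hence

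$$
t_i-t_{i-1}=S_i.
$$

**Proof of (B) for $\delta>2$.** By Corollary 2, Lemma 4 and the strong law, a.s. $\rho_i/i\to\mathbf E_0\tau$ and $t_i/i\to\mathbf E_0S<\infty$. By (12),

$$
\frac{X_t}{t}\longrightarrow v:=\frac{\mathbf E_0\tau}{\mathbf E_0S}>0\qquad\text{a.s.}
$$

Also $v<1$, because $S\ge\tau$ with strict inequality on the event $\{V_1>0\}$, which has positive probability. ∎

**Proof of (C).** Let $\delta>4$ and $W_i=\sum_{j=1}^i(\tau_j-vS_j)$. The increments of $W$ are i.i.d. and centred. They have finite variance by Corollary 2, since $\tau\le S$. The variance is positive, because $\tau=S=1$ with probability $q(0,0)>0$, and $v<1$.

Let $i(t)=\#\{i\ge1:t_i\le t\}$, so that $i(t)\le t$. We have $W_i=(\rho_i-vt_i)-(\rho_0-vt_0)$. For $t_i\le t<t_{i+1}$, both $X_t-\rho_i$ and $v(t-t_i)$ lie in $[0,S_{i+1}]$. For $t\le t_0$ we have $|X_t-vt|\le2t_0$. Hence, for all $t$,

$$
|X_t-vt-W_{i(t)}|\le2t_0+\max_{j\le t+1}S_j. \tag{13}
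$$

The right side is nondecreasing in $t$. It is a.s. $o(\sqrt t)$ by the Borel–Cantelli lemma, since $\mathbf E_0S^2<\infty$.

By Donsker's theorem, $(W_{\lfloor nu\rfloor}/\sqrt n)_{u\ge0}$ converges in law to a Brownian motion with variance parameter $\mathbf E_0(\tau-vS)^2$. Since $t_i/i\to\mathbf E_0S$, a.s. $i(\lfloor nu\rfloor)/n\to u/\mathbf E_0S$ uniformly for $u$ in compact sets. The first limit is continuous and the second is deterministic and continuous, so the two may be composed [B, Section 14]. With (13), this shows that $\bigl((X_{\lfloor nu\rfloor}-v\lfloor nu\rfloor)/\sqrt n\bigr)_{u\ge0}$ converges in law to a Brownian motion with variance parameter

$$
\frac{\mathbf E_0(\tau-vS)^2}{\mathbf E_0S}\in(0,\infty).
$$

Reflection gives the case $\delta<-4$. ∎
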